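\documentclass[a4paper]{llncs}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Aut}{\mathrm{Aut}\,}
\newcommand{\tr}{\mathrm{tr}}

\title{Tensor models at all orders: schemes without colors\\ and the multiple scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
Gurau and Schaeffer described every order of the $1/N$ expansion of the colored tensor model, and proposed to iterate its double scaling limit in search of a new continuum regime. We first show that their structure theorem does not depend on colors. For a tensor of any rank $D\ge3$ in an irreducible representation of $O(N)$, each order is governed by finitely many schemes and is an algebraic series, analytic up to the melonic critical point. We then carry the iteration to its end, for these models and for the colored one. After finitely many shifts of the critical point it stops at the scale $N^{-2D/3}$, where the limit is the same Airy law in every dimension and for every symmetry type.
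\end{abstract}

\section{Introduction}

\subsubsection{Context.}
Random tensors with $D$ indices, each ranging over $N$ values, were introduced as generating functions for gluings of $D$-simplices \cite{ADJ,Sasakura}. An expansion in $1/N$ was found only after colors had been added to the model \cite{Gurau}. Gurau and Schaeffer \cite{GS} then proved that the colored graphs of a given order reduce to finitely many \emph{schemes}, so that all orders are algebraic series with a common critical point. Resumming the most singular terms gave them a double scaling limit, which diverges for $D\ge6$ and has a new square root singularity for $3\le D\le5$. In the latter case they suggested repeating the operation, in the hope that a \emph{multiple scaling limit} would leave the class of branched polymers. Similar classifications or double scaling limits are known for other models with distinguishable indices \cite{DGR,BGRT,FT,BNT}.

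This leaves two questions: where the iteration leads, and whether the structure survives without colors. On the second, Klebanov and Tarnopolsky \cite{KT} conjectured that symmetric traceless tensors of rank $3$ have a $1/N$ expansion dominated by melons. This was proved for the irreducible tensors of rank $3$ in \cite{BCGK,Carrozza} and of rank $5$ in \cite{CH}, by case analyses specific to each rank. These papers do not describe the higher orders.

\subsubsection{Our results.}
Each of our models consists of a Euclidean space $V$, of dimension $n$ of order $N^D$, and of a symmetric $(D+1)$-linear form $W$ on $V$ that contracts indices along the pattern of a $D$-simplex. In an \emph{irreducible model}, $V$ is an irreducible space of traceless tensors, for instance the symmetric or the antisymmetric ones. Precise definitions, including that of the \emph{colored model}, are in Section~\ref{sec:notation}. We study the two-point function $G=\langle|\varphi|^2\rangle/n$ for the weight
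\[
\exp\Big(-\frac12|\varphi|^2+\frac{g}{(D+1)!}W(\varphi,\dots,\varphi)\Big)\;,
\]
as a formal series in $g$. Let $T(z)$ be the power series defined by $T=1+zT^{D+1}$, and let $g_0^2=D^D/(D+1)^{D+1}$ be its radius of convergence.

\begin{theorem}\label{thm:main1}
For every irreducible model of rank $D\ge3$,
\[
G=\sum_{\delta\in\frac12\mathbb{N}}N^{-\delta}G_\delta(g)\;,\qquad G_0(g)=T(g^2)\;.
\]
For each $\delta$ there is a rational function $R_\delta(y)$, determined by finitely many schemes, whose poles satisfy $y^2=1/D$ or $|y|\ge1$, and such that
\[
G_\delta(g)=R_\delta\big(g\,T(g^2)^{(D+1)/2}\big)\;.
\]
In particular $G_\delta$ is algebraic, and $\pm g_0$ are its only possible singularities in the disc $|g|\le g_0$.
\end{theorem}

Put $\eps=N^{-1/2}$. Let $\cO$ be the ring of formal power series in $\eps$ whose coefficients are analytic functions of $\sqrt s$ near $0$.

\begin{theorem}\label{thm:main2}
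Consider the colored model or any irreducible model, of rank $D\ge3$. There are formal series $g_c(\eps)=g_0+O(\eps)$ and $G_c(\eps)$, and elements $Y_\ell\in\cO$, such that substituting $g=g_c(\eps)\sqrt{1-s}$ and expanding in $\eps$ at fixed small $s>0$ gives
\begin{equation}\label{eq:main}
G=G_c(\eps)+\sum_{\ell\ge0}n^{-\ell}\,s^{(1-3\ell)/2}\,Y_\ell(\sqrt s,\eps)\;.
\end{equation}
The constants $c_\ell=Y_\ell(0,0)$ are nonzero and depend only on $D$. The series $Y(x)=\sum_\ell c_\ell x^{(1-3\ell)/2}$ is the formal solution with $c_0<0$ of
\begin{equation}\label{eq:riccati}
Y^2-2(D+1)\,Y'=\frac{2(D+1)}{D^3}\,x\;.
\end{equation}
\end{theorem}

\subsubsection{Discussion.}
Formula~\eqref{eq:main} describes all the scaling windows $s=xN^{-\alpha}$ at once, term by term. For $0<\alpha<2D/3$ the leading part of $G-G_c$ is $c_0\sqrt s$. If $g_c$ is truncated before the order $N^{-\alpha}$, the first omitted term only translates $x$ under the square root. The summable double scaling limit of \cite{GS} is the first such translation, of order $N^{-(D-2)}$, and the threshold $D=6$ is the solution of $D-2=2D/3$. For $s=xn^{-2/3}$ all the values of $\ell$ contribute equally, and $n^{1/3}(G-G_c)$ tends to $Y(x)$. Setting $Y=-2(D+1)\mathcal{Z}'/\mathcal{Z}$ turns \eqref{eq:riccati} into Airy's equation. For $\alpha>2D/3$ arbitrarily large powers of $N$ occur.

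Thus the iteration has finitely many steps, and it ends in the double scaling limit of \emph{vector} models \cite{NY,DKO}, that is, of branched polymers with loops. The $c_\ell$ are rescaled Wright constants \cite{Wright}. At the level of generating functions, the multiple scaling limit produces no new universality class.

The reduction to chains and schemes is borrowed from \cite{GS}. The finiteness proof has to be different, since a count of faces misses the cancellations caused by the removal of traces \cite{BCGK,CH}. We bound an amplitude by a product of operator norms along an order of the vertices, as Mingo and Speicher do for graphs of matrices \cite{MS}; related Cauchy--Schwarz estimates appear in \cite{CH}. The main work is to show that a graph which admits no efficient order consists of few chains and few other vertices. For Theorem~\ref{thm:main2} we isolate the critical mode with one intermediate field, a device used for the quartic model in \cite{DG}.

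Our statements, like those of \cite{GS}, concern the formal expansion. We prove no convergence of metric spaces, and we do not settle Gromov's question on the number of triangulated spheres, which is also raised in \cite{GS}.

\subsubsection{Organization of the paper.}
Section~\ref{sec:notation} defines the models and bounds the norms of their vertices. Section~\ref{sec:skeletons} reduces the expansion to \emph{skeletons}. Chains are studied in Section~\ref{sec:chains}. Section~\ref{sec:schemes} deduces the finiteness of the set of schemes from two propositions, proved in Sections~\ref{sec:prf1} and~\ref{sec:prf2}. Theorems~\ref{thm:main1} and~\ref{thm:main2} are proved in Sections~\ref{sec:enumeration} and~\ref{sec:scaling}.

\section{Notation and generalities on tensor models}\label{sec:notation}

We fix $D\ge3$, write $q=D+1$, and take $N$ large. The Euclidean norm of a tensor is $\|\cdot\|$. Constants denoted $C$, or implied by $O(\cdot)$, do not depend on $N$.

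\subsection{The models}

Let $E=(\R^N)^{\otimes D}$ and let $P_0$ be the orthogonal projector on traceless tensors. For a self-adjoint primitive idempotent $\pi$ of $\R[S_D]$, put $P=\pi P_0$. A \emph{pairing} is a product of Kronecker symbols. We use the following classical facts \cite{Weyl}.
\begin{itemize}
\item Every $O(N)$-invariant tensor is a linear combination of pairings. The pairings of $2r$ indices have Gram matrix $N^r(I+O(1/N))$. The coefficients of $P_0$ are rational in $N$.
\item The representation $PE$ is absolutely irreducible, and its dimension is a polynomial of degree $D$ in $N$. Every irreducible constituent of $E\otimes E$ is of the same kind, with $D$ replaced by an even rank $r\le2D$.
\end{itemize}
A tensor factor $E$ or $V$ is called a \emph{leg}. If a pairing has no pair inside a given leg, it is proportional to an isometry from that leg to the other indices. Since $\dim P_0E=N^D(1-O(N^{-2}))$, we get:
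\begin{equation}\label{eq:traces}
\text{applying $P_0$ to such a leg changes the pairing by a relative error $O(1/N)$.}
\end{equation}
A \emph{simplex pairing} is a pairing in $E^{\otimes q}$ with exactly one pair between any two legs.

\begin{definition}
An \emph{irreducible model} is given by $V=PE$ and by a nonzero linear combination $W_1$ of simplex pairings, with coefficients independent of $N$, which is symmetric in the legs and fixed by $\pi$ on each leg. Its vertex $W$ is the positive multiple of $P^{\otimes q}W_1$ with
\begin{equation}\label{eq:norm}
\|W\|^2=D!\,n\;,\qquad n=\dim V\;.
\end{equation}
\end{definition}

Any combination of simplex pairings whose polynomial does not vanish on $V$ takes this form after symmetrization. By \eqref{eq:traces}, $W=c(N)N^{-D(D-1)/4}P^{\otimes q}W_1$, where $c(N)^2$ is rational and has a finite positive limit.

\begin{definition}
In the \emph{colored model}, $V=\bigoplus_{c=0}^D\bigotimes_{c'\ne c}\mathbb{C}^N$, viewed as a real space with $|\varphi|^2=2\sum_c|\varphi_c|^2$. The polynomial $W(\varphi,\dots,\varphi)/q!$ is $2N^{-D(D-1)/4}$ times the real part of the contraction which joins the index $c'$ of $\varphi_c$ to the index $c$ of $\varphi_{c'}$, for all $c\ne c'$.
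\end{definition}

Here $n=2qN^D$, equation \eqref{eq:norm} holds, and $G_\delta(g)$ is the series $H^0_\delta(g^2)$ of \cite{GS}. The symmetry group is generated by one $U(N)$ for each pair of colors, the permutations of the colors and complex conjugation. It acts absolutely irreducibly on $V$. In either model, \emph{invariant} refers to the symmetry group.

\subsection{Flattenings}

A \emph{flattening} of a tensor is the linear map obtained by declaring some legs to be inputs and the others outputs. It is \emph{proper} if both sets are nonempty. Its norm means its operator norm. By Schur's lemma, for an invariant tensor $B$,
\begin{equation}\label{eq:schur}
\text{a flattening with a single input or output leg $V$ has norm $\|B\|/\sqrt n$.}
\end{equation}
If $c$ pairs of a pairing join inputs to outputs, the norm of the flattening is $N^{-c/2}$ times the Euclidean norm. In both models $W$ is a projection of a sum of boundedly many multiples of simplex pairings, each of norm $O(N^{D/2})$. Its flattening with $k$ inputs therefore has norm
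\begin{equation}\label{eq:flat}
\|W\|_k\le CN^{(D-k(q-k))/2}=CN^{-(k-1)(D-k)/2}\;.
\end{equation}

\begin{lemma}\label{lem:effective}
Let $B_1,\dots,B_p$, with $p\ge1$, be invariant tensors having $k_i\ge2$ legs. Suppose that $m=q-\sum k_i\ge2$. Let $W'$ be the tensor with $m$ legs obtained by contracting $W$ with all the $B_i$. Then every proper flattening of $W'$ has norm at most $CN^{-1/2}\prod_i(\|B_i\|/\sqrt n)$.
\end{lemma}
\begin{proof}
In the colored model $W'=0$. Indeed, in each term of $W$ some color $c$ enters $B_1$ and some color $c'$ does not, and the center of the group $U(N)$ of the pair $\{c,c'\}$ forces this component of $B_1$ to vanish.

In an irreducible model, normalize $\|B_i\|=\sqrt n$ and put $k=\sum k_i$. Expand $B_i$ in pairings; the coefficients are $O(N^{D/2-Dk_i/4})$. Contract one pairing from each $B_i$ with a simplex pairing, and let $f$ be the number of closed index loops. A loop which uses a pair of the simplex joining two different $B_i$ uses at least two such pairs. Hence
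\[
2f\le\sum_ik_i(k_i-1)+\sum_{i<j}k_ik_j\;.
\]
The result is a multiple of a pairing of the remaining $Dm$ indices, with at least one pair between any two legs. Collecting the powers of $N$, its norm is $O(N^{(D-\theta)/2})$ with $\theta=D(k-p)-2f$. Using $D=k+m-1$ and $k_i\ge2$,
\[
\theta\ge(k-p)(m-1)+\sum_{i<j}(k_ik_j-k_i-k_j)\ge\frac{k(m-1)}2\ge1\;.
\]
The tensor $W'$ is the image under $P^{\otimes m}$ of a sum of boundedly many such terms. By \eqref{eq:schur}, this settles the flattenings with a single input or output. For the others, $m\ge4$ and at least $2(m-2)$ pairs join inputs to outputs. It remains to note that
\[
D-\theta-2(m-2)\le-(m-3)(k/2+1)\le-2\;.
\]
\qed
\end{proof}

\section{Skeletons}\label{sec:skeletons}

\subsection{The skeleton expansion}

Graphs are connected and may have loops and multiple edges; automorphisms act on half-edges. A \emph{skeleton} is a $q$-regular graph with no edge cut of size one or two. The \emph{melon} is the skeleton made of two vertices and $q$ parallel edges. A \emph{dipole} is a pair of vertices joined by exactly $D-1$ edges.

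Let $\Pi$ be the projector on the invariant line of $V\otimes V$, and let $\tau$ exchange the two factors. Define two more operators on $V\otimes V$ by
\[
K_{ab,cd}=\frac1{(D-1)!}\sum_{\mathbf i}W_{ac\mathbf i}W_{bd\mathbf i}\;,\qquad \Lambda=\Pi+\frac\tau n\;,
\]
where $\mathbf i$ runs over an orthonormal basis of $V^{\otimes(D-1)}$. As tensors with four legs, by \eqref{eq:flat},
\begin{equation}\label{eq:HS}
\|K\|\le\|W\|_2\,\|W\|\le CN\;,\qquad\|\Lambda\|\le2\;.
\end{equation}

A \emph{marking} $M$ of a skeleton $\Gamma$ is a set of disjoint dipoles, required to be empty if the number $v(\Gamma)$ of vertices is at most two. The \emph{amplitude} $A(\Gamma,M)$ is obtained by placing $W$ at each vertex and contracting along the edges, except that the tensor $(D-1)!K$ of a marked dipole is replaced by $(D-1)!\Lambda$. It is meromorphic in $\eps$ at $0$.

\begin{definition}
The \emph{degree} of $(\Gamma,M)$ is the number $\delta\in\frac12\mathbb{Z}$ such that $A(\Gamma,M)/n$ has exact order $N^{-\delta}$. It is $+\infty$ if the amplitude vanishes.
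\end{definition}

Markings are needed only for Theorem~\ref{thm:main2}. They arise from the auxiliary integral
\[
Z(g,\mu,\lambda)=\int_V\exp\Big(-\frac\mu2|\varphi|^2+\frac g{q!}W(\varphi,\dots,\varphi)+\frac\lambda{4n}|\varphi|^4\Big)\,d\varphi\;,
\]
a formal series in $g$ and $\lambda$, normalized by $Z(0,1,0)=1$. Put $F=n^{-1}\log Z$ and $G(g,\mu,\lambda)=-2\partial_\mu F$. The function of the Introduction is $G(g,1,0)$. Rescaling $\varphi$ gives
\begin{equation}\label{eq:scale}
\mu G-1=(qg\,\partial_g+4\lambda\,\partial_\lambda)F\;.
\end{equation}

\begin{lemma}\label{lem:dyson}
We have $\mu G=1+\Psi(gG^{q/2},\lambda G^2)$, where $\Psi=(qy\,\partial_y+4w\,\partial_w)\Phi$ and
\[
\Phi(y,w)=\frac{y^2}{2q}+\frac w4\Big(1+\frac2n\Big)+\sum_{\Gamma\ne\mathrm{melon}}\ \sum_M\frac{A(\Gamma,M)}{n\,|\Aut\Gamma|}\,y^{v(\Gamma)-2|M|}\,w^{|M|}\;.
\]
\end{lemma}
\begin{proof}
This is the two-particle irreducible expansion \cite{CJT}. By \eqref{eq:scale}, $\mu G-1$ is a sum over Feynman graphs rooted at a half-edge. Those with a bridge vanish, since $V$ has no invariant vector. Each of the others arises uniquely from a rooted graph without cuts of size at most two, by inserting two-point graphs in its edges. The insertions are scalars by Schur's lemma, and they sum to a factor $G$ per edge.

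The first two terms of $\Phi$ are the melon and the graph with a single quartic vertex. In any other graph without small cuts, draw each quartic vertex as a marked dipole. The weights agree: a dipole with its four outer half-edges has $8(D-1)!$ automorphisms, and $\Lambda(\varphi,\varphi,\varphi,\varphi)/8=|\varphi|^4/4n$. No small cut is created. Such a cut would consist of the edges of one marked dipole, and then the two outer edges on one of its sides would already form a cut. Conversely, contracting marked dipoles in a skeleton creates no small cut.
\qed
\end{proof}

\subsection{Orders and amplitudes}

Decompose a skeleton into its blocks, each loop being a block by itself. A vertex is \emph{singular} if it lies in more than one block. If $v(\Gamma)>2$, no vertex of a dipole is singular, since this would give a cut of size at most two.

Let the vertices of a loopless block be linearly ordered, and direct its edges forward. A vertex is an \emph{extremum} if it has no incoming or no outgoing edge in the block. A nonsingular vertex with $k$ incoming edges is a \emph{split} if $k=1$, a \emph{merge} if $k=D$, and \emph{balanced} if $2\le k\le D-1$. An order is \emph{bipolar} if it has only two extrema. By \cite{LEC}, every loopless block has a bipolar order with any prescribed first vertex, or any prescribed last vertex.

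Reading the vertices in order expresses the contraction as a composition of flattenings, each tensored with an identity. Therefore
\begin{equation}\label{eq:product}
\text{the contraction is bounded by the product of the norms of these flattenings.}
\end{equation}
Marked dipoles fit in this bound. Replace their parallel edges by one edge carrying $V\otimes V$, and place at both ends $\sqrt{2(D-1)!/n}$ times the projector on symmetric tensors. This vertex has norm $O(\sqrt n)$. Its flattening has norm $O(1)$ when it is a split or a merge, and $O(n^{-1/2})$ when it is balanced. So it obeys \eqref{eq:flat} too.

\begin{lemma}\label{lem:order}
A marked skeleton of finite degree $\delta$ has at most $2\delta$ singular vertices. If an order on one of its loopless blocks has $e$ extrema and $b$ balanced vertices, then
\begin{equation}\label{eq:order}
b\le2\delta+D(e-2)\;.
\end{equation}
\end{lemma}
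\begin{proof}
Root the tree of blocks at any block. Every other block hangs from a singular vertex $c$. Contracting this block and everything beyond it, except $c$ itself, gives an invariant tensor $B$ with at least two legs. We claim that $\|B\|\le C\sqrt n\,N^{-\sigma/2}$, where $\sigma$ counts the singular vertices absorbed in $B$.

For a loop, $B$ is the identity. Otherwise we argue by induction from the leaves. Each singular vertex of the block other than $c$, together with what hangs from it, is a tensor $W'$ as in Lemma~\ref{lem:effective}. Take a bipolar order ending at $c$. The claim follows from \eqref{eq:product}, \eqref{eq:flat} and Lemma~\ref{lem:effective}, with \eqref{eq:schur} for the first vertex.

The singular vertices of the root block now carry tensors $W'$ as well. A bipolar order, or a trace if the block is a loop, gives $|A|\le Cn\,N^{-\sigma/2}$, where $\sigma$ counts all the singular vertices. For an arbitrary order, an extremum contributes $O(N^{D/2})$, a balanced vertex $O(N^{-1/2})$, and any other vertex $O(1)$. This gives \eqref{eq:order}.
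\qed
\end{proof}

\begin{lemma}\label{lem:positive}
Every marked skeleton other than the melon has degree at least $1/2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:order} we may assume that $\Gamma$ is a single loopless block with $v\ge3$ vertices. It suffices to find a bipolar order with a balanced vertex.

Suppose there is a dipole. Only four edges leave it, so its complement is connected, and contracting it leaves a block. Start a bipolar order with the contracted vertex and expand it again. The second vertex is balanced.

Suppose there is no dipole, so that all multiplicities are at most $D-2$. Take a bipolar order, and assume it has no balanced vertex. It has a merge, for otherwise counting incoming edges gives $q+v-2=qv/2$, that is $v=2$. Let $b$ be the first merge and $a$ its latest earlier neighbor. As $b$ has other earlier neighbors, $a$ is not the first vertex, so it is a split. Moving $b$ just before $a$ makes both balanced.
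\qed
\end{proof}

\section{Chains}\label{sec:chains}

\subsection{Maximal chains}

Let $\Gamma$ be a skeleton with more than four vertices. Two disjoint dipoles are then joined by at most two edges. We say that they are \emph{linked} if they are joined by two edges without a common endpoint. These edges are simple, so a linked dipole meets no other dipole. A dipole is linked to at most two others.

The linked dipoles therefore form disjoint paths and cycles. A cycle exhausts $\Gamma$, which we then call a \emph{necklace}. The maximal paths, of at least two dipoles, are the \emph{chains} of $\Gamma$. By convention, a skeleton with at most four vertices has no chain and is not a necklace.

\begin{lemma}\label{lem:length}
Changing the length of a chain to any value at least two gives a skeleton with the same chains, up to this change of length.
\end{lemma}
\begin{proof}
The four end half-edges of the chain cannot all be matched with each other, since its ends are dipoles and $\Gamma$ is not a necklace. They all lead out of the chain, for otherwise there is a cut of size two. Hence the length has no effect on the other dipoles and links.

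Whatever the length, a cut of size at most two cannot separate the two vertices of a dipole of the chain. It would contain the $D-1$ edges of this dipole, and one more edge, either in the link to a neighboring dipole or inside that dipole. It cannot separate two consecutive dipoles either: it would then consist of their link, and $\Gamma$ would have a cut of size two. So it leaves the whole chain on one side, and it is a cut of $\Gamma$.
\qed
\end{proof}

\subsection{The spectrum of a dipole}

The operators $K$, $\Pi$ and $\tau$ are self-adjoint and commute, and $K\Pi=D\Pi$ by \eqref{eq:norm}. Put $K'=K-D\Pi$. The next lemma says that the invariant line is the only mode which can become critical.

\begin{lemma}\label{lem:spectrum}
The operator $K'$ is annihilated by a monic polynomial $\chi$ of fixed degree, whose coefficients are analytic at $\eps=0$. The roots $\kappa_i$ of $\chi$ at $\eps=0$ lie in $[-1,1]$ for an irreducible model, and in $\{0,\pm1,-D\}$ for the colored model.
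\end{lemma}
\begin{proof}
{\bf Irreducible models.} Decompose $V\otimes V$ into irreducible subspaces on which $K$ and $\tau$ are scalar. Let $U$ be a nontrivial one, with eigenvalue $\kappa$. By \eqref{eq:HS}, $\kappa^2\dim U=O(N^2)$, so $\kappa=O(1/N)$ if $U$ has rank at least four.

Otherwise $U$ is isomorphic to a space of traceless matrices. The isomorphism is an invariant tensor $X$ with two legs and two auxiliary indices. Normalize it to be an isometry $V\to(\R^N)^{\otimes2}\otimes V$. Let $\phi_j$ be the unit vector obtained by applying $X$ to the $j$-th leg of $W/\|W\|$. By the definition of $K$, $\langle\phi_i,\phi_j\rangle=\pm\kappa/D$ for $i\ne j$, the sign being that of $\tau$ on $U$. Hence
\[
\Big\|\sum_j\phi_j\Big\|^2=q(1\pm\kappa)\;.
\]
Expand $X$ in pairings, with coefficients $O(N^{-1/2})$. As $X$ is fixed by the traceless projectors on its legs and on the auxiliary indices, we may keep these projectors and discard the pairings with a pair inside one of the three groups. Each remaining pairing joins one auxiliary index to each leg, and has operator norm $\sqrt N$. By \eqref{eq:traces}, up to $O(1/N)$ the vector $\phi_j$ is then a combination of pairings in which some auxiliary index is joined to leg $j$. A given pairing occurs for at most two values of $j$. Since pairings are asymptotically orthogonal, $\|\sum_j\phi_j\|^2\le2q+O(1/N)$. Thus $|\kappa|\le1+O(1/N)$.

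Let $\chi$ be the characteristic polynomial of multiplication by $K'$ in the algebra of invariant operators on $E\otimes E$. In the basis of pairings its coefficients are seen to be rational in $N$. Its roots are $0$ or eigenvalues of $K'$, so its coefficients are bounded, hence analytic at $\eps=0$.

{\bf The colored model.} After complexification, $K$ vanishes unless one of its two inputs is a field and the other a conjugate field. It exchanges the two ways in which this can happen, which contributes a sign $\pm$ to the eigenvalues. On inputs of different colors, $K$ is $N^{1-D}$ times an isometry. Inputs of the same color $c$ form an operator on the tensors of color $c$. For each $c'\ne c$, the map $K$ takes its normalized partial trace onto the index shared with $c'$, and transfers the result to color $c'$. On scalars this is the adjacency matrix of the complete graph on the colors, with eigenvalues $D$ (simple) and $-1$. On traceless operators acting on one index it is an involution, and on the orthogonal complement it is zero. So we may take $\chi(t)=t(t+D)(t^2-1)(t^2-N^{2-2D})$.
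\qed
\end{proof}

\section{Schemes}\label{sec:schemes}

\begin{definition}
The \emph{scheme} of a skeleton which is not a necklace is obtained by shortening each chain to two dipoles.
\end{definition}

By Lemma~\ref{lem:length}, the skeletons with a given scheme are exactly those obtained by inserting any number of dipoles in the middle of each of its chains.

\begin{theorem}\label{thm:finite}
For every $\delta$, the marked skeletons of degree at most $\delta$, other than necklaces, have only finitely many schemes.
\end{theorem}
\begin{proof}
Fix such a marked skeleton. Here and in the next two sections, \emph{bounded} means bounded in terms of $D$ and $\delta$, and \emph{almost all} means all but a bounded number. By Lemma~\ref{lem:order} the numbers of singular vertices and of blocks are bounded. We examine one loopless block.

A \emph{ladder} is a sequence of disjoint dipoles, each linked to the next. Its vertices are covered by two paths, its \emph{rails}. We first optimize a bipolar order by local moves.

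\begin{proposition}\label{prop:paths}
Almost all the vertices of the block are covered by a bounded number of pairwise disjoint ladders and paths, made of nonsingular vertices. The paths can be divided into two families, with vertex sets $L$ and $R$, so that almost all the edges meeting $L\cup R$ either belong to these paths or join $L$ to $R$.
\end{proposition}

This is proved in Section~\ref{sec:prf1}. We then control the edges between $L$ and $R$ by changing the order globally.

\begin{proposition}\label{prop:ladders}
Almost all the vertices of $L\cup R$ are covered by a bounded number of ladders.
\end{proposition}

This is proved in Section~\ref{sec:prf2}. A ladder of at least two dipoles lies in a chain, unless $v(\Gamma)\le4$. So the number of chains and the number of vertices outside them are bounded, and so is the size of the scheme.
\qed
\end{proof}

\section{Proof of Proposition~\ref{prop:paths}}\label{sec:prf1}

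\subsection{An optimal order}

In a bipolar order, a \emph{rung} is a dipole formed by a split immediately followed by a merge. Outside the dipole, each of its two vertices has one incoming and one outgoing edge. Exchanging them therefore gives a rung again.

Choose a bipolar order with as many balanced vertices as possible and, subject to this, as many rungs as possible. Contract the rungs. We get an acyclic digraph whose \emph{nodes} are the rungs and the remaining vertices, which we call \emph{free}. Any linear extension of it, with either order inside each rung, is again an optimal order.

A node $B$ \emph{covers} a node $A$ if there is an edge from $A$ to $B$ but no longer directed path. In that case $A$ and $B$ are consecutive in some linear extension. A \emph{fork} is a rung together with either a free split that sends it both its incoming edges, or a free merge that receives both its outgoing edges.

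\begin{lemma}\label{lem:cover}
Let $A$ be a free split or a rung, and let $B$ be a free merge or a rung that covers $A$. Then $A$ and $B$ are linked rungs, or they form a fork.
\end{lemma}
\begin{proof}
Make $A$ and $B$ consecutive, and let $j$ be the number of edges between them.

Suppose both are free. If $j\le D-2$, exchanging them makes both balanced. If $j=D-1$, they form an additional rung. If $j=D$, the two other edges form a cut. All three cases are impossible.

So one of them is a rung, and $j\le2$. If $j=1$, order the rungs internally so that the edge goes from a split to a merge, and then exchange $A$ and $B$. This reverses only that edge, and makes both its endpoints balanced, against optimality. Hence $j=2$.
\qed
\end{proof}

\begin{lemma}\label{lem:fork}
The number of forks is bounded.
\end{lemma}
\begin{proof}
A fork meets at most $D$ others, so it is enough to bound a family of disjoint forks. Move the rung of each next to its free vertex; this reverses no edge. Treat the three vertices as one. The resulting invariant tensor has a single input or a single output. It is the image of the tensor of the rung under a flattening of $W$ with two inputs. (The free vertex lies in no dipole, and the rung meets no other dipole, so no other marking interferes.) By \eqref{eq:schur}, \eqref{eq:flat} and \eqref{eq:HS}, it contributes to \eqref{eq:product} at most
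\[
CN\cdot N^{-(D-2)/2}\cdot N^{-D/2}=CN^{2-D}\le C/N\;.
\]
The other vertices are bounded as in Lemma~\ref{lem:order}. So the family has at most $\delta$ members.
\qed
\end{proof}

\subsection{Extraction of the paths}

Call a node \emph{exceptional} if it is a singular vertex, an extremum, a balanced vertex, or part of a fork. By Lemmas~\ref{lem:order} and~\ref{lem:fork}, their number is bounded. Let $L$ be the set of nonexceptional free splits, and $R$ that of nonexceptional free merges. Group the nonexceptional rungs into maximal sequences in which each rung sends both its outgoing edges to the next. These are our ladders.

Let $A$ be a vertex of $L$ or the last rung of a ladder. Some node covers $A$, and by Lemma~\ref{lem:cover} this node is exceptional or lies in $L$. Select one edge from $A$ to it. A split has only one incoming edge. The selected edges therefore form directed paths, disjoint outside the exceptional nodes, each ending with its own edge into an exceptional node. There are boundedly many such edges. Hence the number of ladders is bounded, and $L$ is covered by boundedly many disjoint directed paths. Reversing all directions gives the same for $R$.

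Consider an edge meeting $L$ which is not in one of these paths and does not end in $R$. It must end at the first vertex of a path of $L$, at the first rung of a ladder, or at an exceptional node. The number of such edges is bounded. The same holds for $R$, and Proposition~\ref{prop:paths} follows.

\section{Proof of Proposition~\ref{prop:ladders}}\label{sec:prf2}

We now forget the previous order. Concatenate the paths of $L$ into one linear order, and likewise those of $R$. The two sets play symmetric roles. A vertex of $L$ is \emph{regular} if it is an inner vertex of its path and its other $D-1$ edges end in $R$, and symmetrically for $R$. Almost all the vertices of $L\cup R$ are regular. A regular vertex is \emph{paired} if it forms a dipole with a regular vertex of the other set, its \emph{partner}.

We use orders of the block that begin with the uncovered vertices and the rails, each rail in its own order. They continue with $L\cup R$, where $L$ is increasing and $R$ is monotone on each of boundedly many intervals. Such an order has boundedly many extrema. By \eqref{eq:order} it has boundedly many balanced vertices.

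\subsubsection{Probes.}
A \emph{probe} is one of the following configurations, each with two distinct \emph{ends} in $R$.
\begin{itemize}
\item A regular vertex $u\in L$ with two distinct neighbors in $R$. It is \emph{active} in an order if $u$ lies between them. Then $u$ is balanced.
\item Two consecutive paired vertices $u<u'$ of $L$, with their partners. It is \emph{active} if the partner of $u'$ precedes both $u$ and $u'$, and the partner of $u$ follows both. Exchanging $u$ and $u'$ then reverses only the edge $uu'$, and makes both vertices balanced.
\end{itemize}
The exchanges create no extremum, and they can be made simultaneously for probes which are disjoint in $L$. A vertex lies in boundedly many probes. Therefore \emph{in each of the orders above, the number of active probes is bounded}.

\begin{lemma}\label{lem:straddle}
If $R$ is cut into a bounded number of intervals, almost all the probes have both ends in the same interval.
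\end{lemma}
\begin{proof}
Place each interval before or after the whole of $L$, independently with probability $1/2$. A probe with ends in different intervals is active with probability at least $1/4$.
\qed
\end{proof}

\subsubsection{Defects.}
A regular vertex $u\in L$ is a \emph{defect} in two cases:
\begin{itemize}
\item it has two distinct neighbors in $R$;
\item it is paired, so are its two neighbors in $L$, and its partner does not lie between their partners in $R$.
\end{itemize}
Its \emph{span} is the smallest interval of $R$ containing two chosen neighbors in the first case, and the three partners in the second. We attach to the defect the corresponding probe in the first case, and the two probes containing $u$ in the second. Two properties follow from the definition.
\begin{enumerate}
\item Any cut of $R$ inside the span separates the ends of an attached probe.
\item Whichever direction $R$ is given, some attached probe becomes active when its vertices in $L$ are placed between its ends. In the second case, this holds because the partner map increases on one side of $u$ and decreases on the other.
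\end{enumerate}

\begin{lemma}\label{lem:defects}
The number of defects is bounded.
\end{lemma}
\begin{proof}
Suppose that $t$ defects have pairwise disjoint spans. Keep at least $t/3$ of them at mutual distance at least three in $L$. By the Erd\H{o}s--Szekeres theorem, at least $\sqrt{t/3}$ of these have spans arranged monotonically in $R$. Give $R$ the direction which makes the spans increasing. By the second property we can shuffle $L$ with $R$ so that each of these defects has an active probe. So $t$ is bounded.

The usual greedy choice for intervals now gives boundedly many cuts of $R$ such that every span contains one. The first property and Lemma~\ref{lem:straddle} conclude.
\qed
\end{proof}

\subsubsection{Conclusion.}
Lemma~\ref{lem:defects} also holds with $L$ and $R$ exchanged, so almost all the vertices of $L\cup R$ are paired. Cut $L$ into boundedly many intervals, so that each defect and each unpaired vertex is an interval by itself. On each of the other intervals the partner map is monotone.

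Apply Lemma~\ref{lem:straddle} with $L$ and $R$ exchanged. For almost all the pairs of consecutive paired vertices $b,b'$ of $R$, the two partners lie in the same interval. They are then consecutive, because a vertex between them would have its partner between $b$ and $b'$. So the dipoles of $b$ and $b'$ are linked. This proves Proposition~\ref{prop:ladders}.

\section{Exact enumeration}\label{sec:enumeration}

\subsection{The sum over skeletons}

With the $\kappa_i$ of Lemma~\ref{lem:spectrum}, put
\[
Q_0(y,w)=(1-Dy^2-w)\prod_i(1-\kappa_iy^2)^2\;.
\]

\begin{proposition}\label{prop:rational}
We have $\Psi=y^2+w+\sum_{\delta\ge1/2}N^{-\delta}\Psi_\delta(y,w)$, where each $\Psi_\delta$ is a polynomial divided by a power of $Q_0$.
\end{proposition}
\begin{proof}
The leading term is given by Lemma~\ref{lem:positive}. By Theorem~\ref{thm:finite}, only the necklaces and finitely many schemes contribute to a given order. Put $H=y^2K+w\Lambda$.

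Fix a scheme $\tilde\Gamma$, and insert $j_1,\dots,j_c$ dipoles in its chains. Two tuples give isomorphic skeletons exactly when they lie in the same orbit of $\Aut\tilde\Gamma$. The number of automorphisms of the skeleton is the size of the stabilizer times $(D-1)!^{\,j_1+\dots+j_c}$. Sum over the tuples and over the markings of the inserted dipoles. The contribution of the scheme to $\Phi$ is then that of the single graph $\tilde\Gamma$, with $(1-H)^{-1}$ inserted in the middle of each chain.

There are two necklaces with $j\ge3$ dipoles, each with $4j(D-1)!^{\,j}$ automorphisms. Together the necklaces contribute to $\Psi$
\[
(qy\,\partial_y+4w\,\partial_w)\sum_{j\ge3}\frac{\tr\,[H^j(1+\tau)]}{4jn}
=\frac1{4n}\tr\big[(2qy^2K+4w\Lambda)H^2(1-H)^{-1}(1+\tau)\big]\;.
\]

Let $\Delta(a,b)=b^{\deg\chi}\chi(a/b)$, so that $\Delta(a,b)(a-bK')^{-1}$ is a polynomial in $a,b$ of bounded degree. Put
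\[
Q=(1-Dy^2-w-w/n)\,\Delta(1-w/n,y^2)\,\Delta(1+w/n,y^2)\;.
\]
Diagonalizing $\Pi$ and $\tau$ shows that $Q(1-H)^{-1}$ is a polynomial in $y,w$, of degree bounded independently of $N$. Each of the contributions to $\Psi$ is therefore such a polynomial divided by a fixed power of $Q$. The coefficients of the numerator are finite combinations of coefficients of $Q$ and of normalized amplitudes $A/n$, so they are analytic at $\eps=0$. Since $Q=Q_0$ at $\eps=0$, expanding in $\eps$ concludes.
\qed
\end{proof}

\subsection{The two-point function}

At leading order, Lemma~\ref{lem:dyson} reads
\begin{equation}\label{eq:leading}
\mu G_0=1+y^2+w\;,\qquad y=gG_0^{q/2}\;,\quad w=\lambda G_0^2\;.
\end{equation}
Write $G=G_0(1+\eta)$. The full equation becomes
\[
(1+y^2+w)\,\eta=y^2\big((1+\eta)^q-1\big)+w\big((1+\eta)^2-1\big)+\sum_{\delta\ge1/2}N^{-\delta}\Psi_\delta\big(y(1+\eta)^{q/2},w(1+\eta)^2\big)\;.
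\]
The terms of order $N^0$ linear in $\eta$ combine into $(1-Dy^2-w)\eta$. Solving order by order gives:

\begin{corollary}\label{cor:G}
Each coefficient of $G(g,\mu,\lambda)$ in $1/N$ is $G_0$ times a polynomial in $y,w$ divided by a power of $Q_0(y,w)$.
\end{corollary}

For $\mu=1$ and $\lambda=0$ we have $G_0=T(g^2)=1+y^2$, and Lemma~\ref{lem:spectrum} locates the zeros of $Q_0(y,0)$. The series $T$ has positive coefficients, $g_0^2$ is its only singularity on its circle of convergence, and $T(g_0^2)=1+1/D$. So $|y^2|<1/D$ whenever $|g|\le g_0$ and $g\ne\pm g_0$. This proves Theorem~\ref{thm:main1}.

\section{The multiple scaling limit}\label{sec:scaling}

A negative value of $\lambda$ moves the singularity away from the critical point, at all orders simultaneously. We recover $\lambda=0$ by a one-dimensional Gaussian integral, which then carries the whole singular behavior.

\subsection{Reduction to one variable}

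Consider the set of parameters
\[
\Sigma=\big\{(g,\,1+\lambda T(g^2),\,\lambda)\ :\ 0\le g\le g_0,\ -\tfrac12\le\lambda\le0,\ (g,\lambda)\ne(g_0,0)\big\}\;.
\]
On $\Sigma$, equation \eqref{eq:leading} is solved by $G_0=T(g^2)$. Thus $0\le y^2\le1/D$ and $w\le0$, and $1-Dy^2-w>0$. By Lemma~\ref{lem:spectrum}, $Q_0$ does not vanish there. The implicit function theorem and Corollary~\ref{cor:G} show that every coefficient of $G$ continues analytically from $(0,1,0)$ to a simply connected neighborhood of $\Sigma$. So does every coefficient of $F$. Indeed its gradient is determined by $G$, through $\partial_\mu F=-G/2$, equation \eqref{eq:scale}, and the heat equation
\[
\partial_\lambda Z=\frac1n\,\partial_\mu^2Z\;.
\]

The heat equation also says that $Z(g,1,0)$ is the formal Gaussian average of $Z(g,\mu,\lambda)$, for $\mu$ of mean $1$ and variance $-2\lambda/n$. Put
\[
S(\mu)=F(g,\mu,\lambda)+\frac{(\mu-1)^2}{4\lambda}\;,
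\]
and let $\mu_*=1+\lambda G(g,\mu_*,\lambda)$ be its stationary point. Wick's formula around $\mu_*$ gives
\begin{equation}\label{eq:loops}
F(g,1,0)=S-\frac1{2n}\log(2\lambda S'')+\sum_{\ell\ge2}n^{-\ell}\sum_{\gamma}\frac{\prod_{v\in\gamma}S^{(\deg v)}}{|\Aut\gamma|\,(-S'')^{e(\gamma)}}\;.
\end{equation}
Here everything is evaluated at $\mu_*$, and $\gamma$ runs over the connected graphs with $\ell$ independent cycles and all valences at least three. The number $e(\gamma)$ of edges is at most $3\ell-3$, with equality exactly for cubic graphs.

A priori \eqref{eq:loops} is an identity of formal series in $g$, $\lambda$ and $\eps$. Each order in $\eps$ involves finitely many terms. At $\eps=0$ we have $\mu_*=1+\lambda T(g^2)$, and differentiating \eqref{eq:leading} gives
\[
2\lambda S''=\frac{1-Dy^2}{1-Dy^2-w}\;,
\]
which is positive for $g<g_0$. By analytic continuation, \eqref{eq:loops} holds order by order for $0\le g<g_0$ and $\lambda=-1/2$. We fix this value of $\lambda$. All the coefficients of $S$ are now analytic in $(g,\mu)$ at the critical point.

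\subsection{The critical point}

Let $\eps=0$ and $g^2=g_0^2(1-s)$. By \eqref{eq:leading},
\[
\mu=\frac1{G_0}+g^2G_0^D+\lambda G_0\;,\qquad 2\lambda S'=\frac1{G_0}+g^2G_0^D-1\;.
\]
At $s=0$ and $G_0=q/D$ we find $S'=S''=0$ and $\partial\mu/\partial G_0=\lambda$, and then
\begin{equation}\label{eq:ab}
a:=S'''=\frac{D^3}{2\lambda^3q^2}\;,\qquad b:=\partial_sS'=-\frac1{2\lambda q}\;.
\end{equation}
Both are nonzero. By the formal implicit function theorem, the equations $S'=S''=0$ have a unique solution $(g_c(\eps),\mu_c(\eps))$ in power series extending this point.

Now put $g=g_c(\eps)\sqrt{1-s}$ and $\mu=\mu_c(\eps)+\sqrt s\,\xi$. Then $S'/s$ is a series in $\eps$ whose coefficients are analytic in $(\sqrt s,\xi)$. At $\sqrt s=\eps=0$ it reduces to $a\xi^2/2+b$, which has simple roots. One of them agrees with the branch $\mu_*=1+\lambda T(g^2)$, and it lifts to a root $\xi\in\cO$. A stationary point with $S''\ne0$ has a unique formal lift, so this root gives $\mu_*$. Consequently $S''(\mu_*)$ is $\sqrt s$ times a unit of $\cO$, and the higher derivatives of $S$ at $\mu_*$ belong to $\cO$.

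By \eqref{eq:scale}, $G(g,1,0)=1-2q(1-s)\,\partial_sF(g,1,0)$. We apply this to each term of \eqref{eq:loops}.
\begin{itemize}
\item By stationarity, the first term has derivative $(\partial_sS)(\mu_*)\in\cO$. It gives $G_c(\eps)+\sqrt s\,Y_0$.
\item The logarithm has its derivative in $s^{-1}\cO$. It gives the term $\ell=1$.
\item For $\ell\ge2$, the sum over $\gamma$ lies in $s^{-3(\ell-1)/2}\cO$, and its derivative lies in $s^{(1-3\ell)/2}\cO$.
\end{itemize}
This establishes \eqref{eq:main}.

\subsection{The Airy law}

For $\ell\ge2$ only the cubic graphs contribute to $c_\ell$. For every $\ell$, therefore, $c_\ell$ depends only on $a$, $b$ and the choice of the root $\xi$. We may compute it with the action $\hat S(t)=at^3/6+bst$. Let $\hat F$ be the right side of \eqref{eq:loops} for this action, and let $\langle\cdot\rangle$ be the corresponding formal average. Then
\[
\hat Y:=-2q\,\partial_s\hat F=\sum_\ell c_\ell\,n^{-\ell}s^{(1-3\ell)/2}\;.
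\]
Integration by parts gives $\langle\hat S'\rangle=0$, that is $\langle t^2\rangle=-2bs/a$. On the other hand $b^2\langle t^2\rangle=(\partial_s\hat F)^2+n^{-1}\partial_s^2\hat F$. With \eqref{eq:ab} we obtain
\[
\hat Y^2-\frac{2q}n\,\partial_s\hat Y=-\frac{8q^2b^3}a\,s=\frac{2q}{D^3}\,s\;,
\]
in which $\lambda$ has cancelled, as it must. The substitution $s=xn^{-2/3}$ gives \eqref{eq:riccati}. As $T$ is increasing, $c_0=-\sqrt{2q/D^3}$. Then $c_1=q/2$, and for $\ell\ge2$
\[
2|c_0|\,c_\ell=q(3\ell-4)\,c_{\ell-1}+\sum_{i=1}^{\ell-1}c_ic_{\ell-i}\;.
\]
Hence $c_\ell>0$ for all $\ell\ge1$, which completes the proof of Theorem~\ref{thm:main2}.

\end{document}
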